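\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Valuative Situation}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DD}{\mathbb D}

\begin{document}
\title{Purity of level $m$ strata via a submodular inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.} Fix an $m$-truncated Barsotti--Tate group $D$ over a field of characteristic $p>0$. Nicole, Vasiu, and Wedhorn proved that in every family of such groups the locus of fppf forms of $D$ is affine over the base, subject to a condition on $D$ if $p\le 3$. We give a short proof that works for all $p$ and $m$ and needs no condition. It rests on a submodular inequality for lattices and on the fact that orbits of unipotent groups in affine varieties are closed.

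\medskip
\noindent{\scshape R\'esum\'e.} Fixons un groupe de Barsotti--Tate tronqu\'e $D$ d'\'echelon $m$ sur un corps de caract\'eristique $p>0$. Nicole, Vasiu et Wedhorn ont montr\'e que, dans toute famille de tels groupes, le lieu des formes fppf de $D$ est affine sur la base, sous une condition sur $D$ si $p\le 3$. Nous en donnons une preuve courte, valable sans condition pour tous $p$ et $m$. Elle repose sur une in\'egalit\'e de sous-modularit\'e pour les r\'eseaux et sur le fait que les orbites des groupes unipotents dans les vari\'et\'es affines sont ferm\'ees.

\section{Introduction}

We fix a field $k$ of characteristic $p>0$ and integers $c,d,m\ge 1$, and we put $r:=c+d$. The abbreviation $\BT_m$ stands for a truncated Barsotti--Tate group of level $m$, height $r$, and dimension $d$. One $\BT_m$ over $k$, denoted by $D$, is given throughout.

A $\BT_m$ $X$ over a $k$-scheme $S$ determines the \emph{level $m$ stratum} $S_D(X)$. This is the locally closed subscheme of $S$ whose $S'$-valued points are the morphisms $S'\to S$ for which $X_{S'}$ and $D_{S'}$ are fppf locally isomorphic (its construction is recalled in Subsection~\ref{strata}).

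\begin{definition}[\cite{Va1}, \cite{NVW}]
We say that a subscheme of $S$ is \emph{pure in $S$} if its inclusion into $S$ is an affine morphism.
\end{definition}

For Newton polygon strata, purity is due to Vasiu \cite{Va1}, who strengthened a codimension one theorem of de Jong and Oort \cite{dJO}. For level $m$ strata it is the main result of Nicole, Vasiu, and Wedhorn (\cite{NVW}, Theorem~1.2). They assume a combinatorial condition (C) on $D[p]$, which is automatic for $p\ge 5$. Their proof uses unitary Shimura varieties, Kraft's classification of $\BT_1$'s, explicit equations for automorphism groups, and exact subgroups.

The preprints \cite{Ya} and \cite{WY} state the result for all $p$, as an application of a general assertion on orbits attached to algebraic zip data. Another route to all primes goes through the generalized Hasse invariants of Boxer \cite{Bo} and of Goldring and Koskivirta (\cite{GK}, Theorem~3.2.3). These settle the case $m=1$, after which one passes to level $m$ as in \cite{NVW}, Section~5. Both constructions index the strata by Weyl group elements, move to an auxiliary space of flags, and estimate orders of vanishing along Schubert divisors.

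The purpose of this paper is to prove the following theorem with none of these tools.

\begin{theorem}\label{main}
For all $p$, $m$, and $D$, and for each $\BT_m$ $X$ over an arbitrary $k$-scheme $S$, the subscheme $S_D(X)$ is pure in $S$.
\end{theorem}

The proof also yields the stronger property of \cite{NVW}, Definition~1.7.

\begin{corollary}\label{principal}
The subscheme $S_D(X)$ is Zariski locally principally pure in $S$: locally on its scheme-theoretic closure, it is the non-vanishing locus of one function.
\end{corollary}

Let $\omega_X$ be the cotangent sheaf of $X$ along the identity section. It is locally free of rank $d$, and we put $\lambda_X:=\bigwedge^d\omega_X$. We fix an isomorphism $\tau\colon\lambda_D\to k$. All the work takes place in the following setting.

\begin{situation}\label{sit}
The field $k$ is algebraically closed. We are given an algebraically closed extension $K$ of $k$ and a non-trivial valuation $v\colon K^\times\to\mathbb R$ that is trivial on $k$. Its valuation ring $R$ is perfect and its residue field $\kappa$ is algebraically closed. We are also given a $\BT_m$ $X$ over $R$ and an isomorphism $\alpha\colon X_K\to D_K$. Via $\alpha$ we view $\lambda_X$ inside $\lambda_D\otimes_kK$, so that $\tau(\lambda_X)\subset K$ is a principal fractional ideal.
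\end{situation}

\begin{proposition}\label{key}
In the Valuative Situation~\ref{sit}, assume that $\tau(\lambda_X)\subseteq R$. Then $\tau(\lambda_X)=R$ and $X_\kappa\cong D_\kappa$.
\end{proposition}

Several ideas used below come from earlier work. Ekedahl and Oort \cite{Oo} trivialized a power of $\lambda_X$ on level $1$ strata, and the operation on flags in Lemma~\ref{flag} is the one that defines their canonical filtration. For $m=1$, Proposition~\ref{key} is a valuative form of the theorem of \cite{Bo} and \cite{GK} that such a trivializing section vanishes on the boundary. Minimizing a submodular function is the usual device of Harder--Narasimhan theory (see \cite{Gr} for lattices and \cite{Fa} for finite flat group schemes). Group actions on matrices of truncated Witt vectors, and the use of unipotence to reach level $m$, occur in \cite{Va2} and \cite{NVW}. Our contribution is the direct proof of Proposition~\ref{key}, in which Lemma~\ref{flag} replaces both the classification of $\BT_1$'s and the combinatorial estimates.

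The paper is arranged as follows. Section~\ref{dev} reduces Theorem~\ref{main} to Proposition~\ref{key}. Section~\ref{lat} contains the linear algebra, and Section~\ref{pf} completes the proof. Corollary~\ref{principal} is deduced in Section~\ref{pp}. Besides generalities on schemes and algebraic groups, we rely on three standard results: the existence of a parameter scheme for $\BT_m$'s (Subsection~\ref{strata}), Dieudonn\'e theory (Subsection~\ref{dieu}), and the Kostant--Rosenlicht theorem (Subsection~\ref{action}).

\section{D\'evissage to the Valuative Situation}\label{dev}

\subsection{Strata as inverse images of an orbit}\label{strata}
The pairs formed by a $\BT_m$ and a basis of its affine algebra are parameterized by a $k$-scheme $Z$ of finite type, which is locally closed in the affine space of structure constants (see \cite{Wd}, Proposition~(1.8) and its proof). The group $G:=\GL_{p^{mr}}$ acts on $Z$ by changing the basis. A choice of basis for $D$ gives a point of $Z(k)$. Its orbit $O$ is an integral, locally closed subscheme of $Z$ whose formation commutes with extensions of $k$, and the orbit map $G\to O$ is faithfully flat (\cite{DG}, II, \S5, no.~3 and III, \S3, no.~5). So a morphism $S'\to Z$ factors through $O$ if and only if it lifts fppf locally to $G$, that is, if and only if the corresponding $\BT_m$ is fppf locally isomorphic to $D_{S'}$.

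Zariski locally on $S$, a $\BT_m$ $X$ comes from a morphism $S\to Z$, and then $S_D(X)=S\times_ZO$. Affine morphisms are stable under base change. Thus it is enough to show that $O\to Z$ is affine.

\subsection{Embedding the orbit in a line bundle}
Let $\lambda$ be the line bundle $\lambda_X$ of the universal $\BT_m$ over $Z$.

\begin{lemma}\label{embed}
Assume Proposition~\ref{key}. Then there exist an integer $n\ge1$ and an isomorphism $t\colon\lambda^{\otimes n}|_O\to\mathcal O_O$ such that the resulting $Z$-morphism
\[
j\colon O\to\widetilde Z:=\Spec_Z\operatorname{Sym}(\lambda^{\otimes n})
\]
is a closed immersion. In particular, $O\to Z$ is affine.
\end{lemma}

\begin{proof}
Let $\chi\colon\mathbf{Aut}(D)\to\mathbb G_m$ be the character by which the automorphism group scheme of $D$ acts on $\lambda_D$. We claim that $\chi$ has finite order. For this we can take $k$ algebraically closed. Choose any $(K,v)$ as in~\ref{sit}. Proposition~\ref{key}, applied to $X=D_R$ and to all automorphisms $\alpha$ of $D_K$, shows that $\chi$ takes no value of positive valuation on $K$-points. The image of $\chi$ is therefore a proper closed subgroup scheme of $\mathbb G_m$. Hence $\chi^n=1$ for some $n\ge 1$.

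Over $O$, the universal $\BT_m$ is fppf locally isomorphic to $D$. As $\chi^n=1$, the local trivializations of $\lambda^{\otimes n}$ given by $\tau^{\otimes n}$ do not depend on the chosen isomorphisms. They descend to a trivialization $t$. A point of $\widetilde Z$ is a point of $Z$ together with a linear form on $\lambda^{\otimes n}$, so $t$ defines a section $j$ of $\widetilde Z$ over $O$. Thus $j$ is an immersion and $j(O)$ is closed in $\widetilde Z\times_ZO$.

To see that $j(O)$ is closed in $\widetilde Z$, we can again take $k$ algebraically closed. Suppose that $y\notin j(O)$ is a point of its closure. There is a morphism from the spectrum of a discrete valuation ring to $\widetilde Z$ that sends the generic point into $j(O)$ and the closed point to $y$ (\cite{EGAII}, (7.1.9)). We extend the valuation to an algebraic closure $K$ of the fraction field. This gives a Valuative Situation~\ref{sit} in which $\tau^{\otimes n}$ maps $\lambda_X^{\otimes n}$ into $R$. So $\tau(\lambda_X)\subseteq R$, and Proposition~\ref{key} gives $X_\kappa\cong D_\kappa$. Hence $y$ lies in $\widetilde Z\times_ZO$, where $j(O)$ is closed. This is a contradiction.
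\end{proof}

\section{Lattices in Dieudonn\'e modules}\label{lat}

In this Section and the next one, we are in the Valuative Situation~\ref{sit}.

\subsection{Dieudonn\'e modules}\label{dieu}
Let $A$ be a perfect local $\mathbb F_p$-algebra, and let $\sigma$ denote the Frobenius automorphism of $A$ and of the truncated Witt ring $W_m(A)$. The contravariant crystalline Dieudonn\'e module $\DD(H)$ of a $\BT_m$ $H$ over $A$ is a free $W_m(A)$-module of rank $r$, with a $\sigma$-linear endomorphism $F$ and a $\sigma^{-1}$-linear endomorphism $V$. We need three facts (see \cite{BBM}, Sections~3.3, 4.2, and~4.3; see also \cite{PWZ}, Subsection~9.3 and, in covariant form, \cite{La}, Section~6).
\begin{itemize}
\item[(D1)] On $\DD(H)/p\DD(H)$ we have $\Ker F=\operatorname{Im}V$ and $\Ker V=\operatorname{Im}F$, and $\Ker F$ is canonically identified with $\omega_H$.
\item[(D2)] All of this is functorial in $H$ and compatible with base change in $A$.
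\item[(D3)] If $A$ is a field, then $(\DD(H),F,V)$ determines $H$ up to isomorphism.
\end{itemize}
We put
\[
E:=\DD(D)/p\DD(D),\qquad P:=\Ker(F|E)=VE,\qquad Q:=\Ker(V|E)=FE .
\]
For a $k$-vector space $N$ we write $N_K:=N\otimes_kK$. Via $\alpha$, we view $\Lambda:=\DD(X)/p\DD(X)$ as an $R$-submodule of $E_K$. By (D1),
\begin{equation}\label{sat}
F\Lambda=\Lambda\cap Q_K,\qquad V\Lambda=\Lambda\cap P_K=\omega_X .
\end{equation}

\subsection{The index of a lattice}
Let $N$ be a finite dimensional $k$-vector space. A \emph{lattice} in $N_K$ is a finitely generated $R$-submodule $L$ that spans $N_K$. It is free, because $R$ is a valuation ring. Its \emph{index} is
\[
[N:L]:=v(\det g),
\]
where the matrix $g$ expresses an $R$-basis of $L$ in terms of a $k$-basis of $N$. The index does not depend on these bases, and it has the following properties.
\begin{itemize}
\item[(I1)] If $L\subseteq L'$ are lattices, then $[N:L]\ge[N:L']$.
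\item[(I2)] Let $N'\subseteq N$ be a subspace and let $L''$ be the image of $L$ in $(N/N')_K$. Then $L':=L\cap N'_K$ is a direct summand of $L$, as $L''$ is free. Taking $g$ block triangular, we get $[N:L]=[N':L']+[N/N':L'']$.
\item[(I3)] If $f\colon N\to N'$ is a $\sigma^{\pm1}$-linear bijection, extended semilinearly to $N_K$, then $[N':f(L)]=p^{\pm1}[N:L]$. Indeed, $g$ is replaced by $\sigma^{\pm1}(g)$.
\end{itemize}
For each $k$-subspace $N$ of $E$ we define
\[
h(N):=[N:\Lambda\cap N_K].
\]
We have $h(0)=0$. By \eqref{sat}, $h(P)$ is the valuation of a generator of $\tau(\lambda_X)$.

\begin{lemma}\label{h}
The function $h$ has the following three properties.
\begin{itemize}
\item[\rm(a)] It takes only finitely many values.
\item[\rm(b)] It is submodular: $h(N+N')+h(N\cap N')\le h(N)+h(N')$.
\item[\rm(c)] If $N\supseteq P$, then $h(FN)=p\,(h(N)-h(P))$. If $N\supseteq Q$, then $h(VN)=p^{-1}(h(N)-h(Q))$.
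\end{itemize}
\end{lemma}

\begin{proof}
We prove (a). For $x\in\bigwedge^iE$, let $\nu(x)$ be the least valuation of a coordinate of $x$ in an $R$-basis of $\bigwedge^i\Lambda$. The sets $\{x\mid\nu(x)\ge a\}$, for $a\in\mathbb R$, form a chain of $k$-subspaces of $\bigwedge^iE$. So $\nu$ takes finitely many values. Let $\dim N=i$, let $x$ generate $\bigwedge^iN$, and let $b\in K$ be such that $bx$ generates $\bigwedge^i(\Lambda\cap N_K)$. The latter is a direct summand of $\bigwedge^i\Lambda$, so $\nu(bx)=0$. Thus $h(N)=v(b)=-\nu(x)$, and (a) follows.

For (b), note that the isomorphism $N/(N\cap N')\to(N+N')/N'$ carries the image of $\Lambda\cap N_K$ into the image of $\Lambda\cap(N+N')_K$. By (I1) and (I2), we get $h(N)-h(N\cap N')\ge h(N+N')-h(N')$.

For (c), let $N\supseteq P$. Then $F$ induces a $\sigma$-linear bijection $N/P\to FN$. By \eqref{sat}, each element of $\Lambda\cap(FN)_K$ has the form $Fx$ with $x\in\Lambda$, and $x\in N_K$ because $N\supseteq P$. So the bijection carries the image of $\Lambda\cap N_K$ onto $\Lambda\cap(FN)_K$. Now (I2) and (I3) give the first formula. The same argument with $(V,Q,\sigma^{-1})$ in place of $(F,P,\sigma)$ gives the second.
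\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{flag}
Assume that $h(P)\ge0$. Then $h(P)=0$, and $h$ vanishes on all members of some complete flag of $E$.
\end{lemma}

\begin{proof}
Lemma~\ref{h}~(c) with $N=E$ shows that $h(Q)+p\,h(P)$ equals both $p\,h(E)$ and $h(E)$. Hence $h(Q)=-p\,h(P)$.

Let $N\subseteq E$ be any subspace. Applying Lemma~\ref{h}~(c) to $N+P$ and to the inverse image $V^{-1}N$, we get
\[
h(FN)=p\,(h(N+P)-h(P)),\qquad h(V^{-1}N)=p\,h(N\cap P)+h(Q).
\]
We add these identities and use submodularity:
\begin{equation}\label{up}
h(FN)+h(V^{-1}N)\le p\,h(N)+h(Q).
\end{equation}
Exchanging the roles of $(F,P,p)$ and $(V,Q,p^{-1})$, we obtain in the same way
\begin{equation}\label{down}
h(VN)+h(F^{-1}N)\le p^{-1}h(N)+h(P).
\end{equation}
We now use each inequality once. The minima below exist by Lemma~\ref{h}~(a).

\medskip
{\bf(i)} Let $\mu\le0$ be the minimum of $h$, and let $N$ have the least dimension among the subspaces with $h(N)=\mu$. As $p\ge2$ and $h(Q)\le0$, inequality \eqref{up} gives
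\[
2\mu\le h(FN)+h(V^{-1}N)\le p\mu+h(Q)\le2\mu .
\]
Thus $h(Q)=0$ and $h(FN)=h(V^{-1}N)=\mu$. By the choice of $N$ we have $\dim FN=\dim N$, that is, $N\cap P=0$. Since $P=VE$, this implies $V^{-1}N=Q$. So $\mu=h(Q)=0$. We have shown that $h(P)=0$ and that $h\ge0$ everywhere.

\medskip
{\bf(ii)} Choose a complete flag $0=N_0\subset\dots\subset N_r=E$ for which $w:=\max_ih(N_i)$ is as small as possible. In the chain
\[
0=VN_0\subseteq\dots\subseteq VN_r=P=F^{-1}N_0\subseteq\dots\subseteq F^{-1}N_r=E
\]
each step has dimension at most $1$. Deleting repetitions, we get a complete flag. By \eqref{down} and (i), $h$ is at most $w/p$ on its members. Therefore $0\le w\le w/p$, and so $w=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

\subsection{A unipotent group action}\label{action}
Let $Y$ be the affine space over $k$ that parameterizes pairs $(\Phi,\Psi)$ of $r\times r$ matrices of Witt vectors of length $m$. A Dieudonn\'e module with a basis $e=(e_1,\dots,e_r)$ defines a point of $Y$ by the rules $Fe=e\,\Phi$ and $Ve=e\,\sigma^{-1}(\Psi)$. Replacing $e$ by $eu$ changes this point to
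\begin{equation}\label{act}
(\Phi,\Psi)\cdot u:=\bigl(u^{-1}\Phi\,\sigma(u),\ \sigma(u)^{-1}\Psi u\bigr).
\end{equation}
Let $U$ be the algebraic group over $k$ whose $A$-valued points are the elements of $\GL_r(W_m(A))$ with upper unitriangular image in $\GL_r(A)$. As a variety, $U$ is an affine space. Each element of $U(k)$ has $p$-power order, so $U$ is unipotent. Since $\sigma$ raises Witt coordinates to their $p$-th powers, \eqref{act} defines an algebraic action of $U$ on $Y$.

The Kostant--Rosenlicht theorem (\cite{Sp}, Proposition~2.4.14) says that all orbits of a unipotent linear algebraic group acting on an affine variety over an algebraically closed field are closed. In particular, the orbits of $U$ in $Y$ are closed.

\subsection{End of the proof}
By Subsection~\ref{strata} and Lemma~\ref{embed}, only Proposition~\ref{key} remains to be proved. Its hypothesis means that $h(P)\ge0$. Lemma~\ref{flag} gives $h(P)=0$, that is, $\tau(\lambda_X)=R$. It also gives a complete flag $(N_i)$ on which $h$ vanishes.

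Choose $\bar e_i\in N_i\setminus N_{i-1}$ for $1\le i\le r$. By (I2), the image of $\Lambda\cap(N_i)_K$ in the line $(N_i/N_{i-1})_K$ has index $0$, so it is generated by $\bar e_i$. Hence $\Lambda$ has a basis $(\bar f_i)$ with $\bar f_i\in\bar e_i+(N_{i-1})_K$. Lift $(\bar e_i)$ to a $W_m(k)$-basis $e$ of $\DD(D)$, and lift $(\bar f_i)$ to a $W_m(R)$-basis $f$ of $\DD(X)$. Via $\alpha$, both are bases of $\DD(D_K)$, and by construction $f=eu$ with $u\in U(K)$.

Let $y_D\in Y(k)$ and $y_X\in Y(R)$ be the points defined by $e$ and $f$. Over $K$ we have $y_X=y_D\cdot u$. So $y_X\colon\Spec R\to Y$ sends the generic point into the orbit of $y_D$. As this orbit is closed, it also contains the image of the closed point. Since $\kappa$ is algebraically closed, the images of $y_X$ and $y_D$ in $Y(\kappa)$ differ by an element of $U(\kappa)$. Thus the Dieudonn\'e modules of $X_\kappa$ and $D_\kappa$ are isomorphic, and (D3) gives $X_\kappa\cong D_\kappa$. This proves Proposition~\ref{key} and Theorem~\ref{main}.\qed

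\section{Principal purity of level $m$ strata}\label{pp}

We deduce Corollary~\ref{principal}. Let $\bar O$ be the closure of $O$ in $Z$, with its reduced structure. Each local morphism $S\to Z$ of Subsection~\ref{strata} maps the scheme-theoretic closure of $S_D(X)$ to $\bar O$. So it suffices to show that $O$ is locally a principal open subscheme of $\bar O$.

Let $\Spec A$ be a non-empty affine open subscheme of $\bar O$ over which $\lambda$ is trivialized. By Lemma~\ref{embed}, we have $O\cap\Spec A=\Spec A[t]$, where $t$ lies in the fraction field of $A$ and $s:=t^{-1}\in A[t]$. The last relation shows that $s$ is integral over $A$. The finite $A$-module $A[s]/A$ vanishes on $O\cap\Spec A$, so its annihilator $\mathfrak a$ generates the unit ideal of $A[t]$. Write $1=\sum_{i=0}^{l}a_it^i$ with $a_i\in\mathfrak a$. Multiplying by $s^l$ and by $s^{l+1}$, we see that both of these powers belong to $A$. As $t=s^l/s^{l+1}$, we get $A[t]=A[1/s^{l+1}]$. Thus $O\cap\Spec A$ is the non-vanishing locus of $s^{l+1}\in A$.\qed

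\end{document}
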